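\documentclass[10pt]{amsart}
\usepackage{amsthm,amssymb,amsmath,url}

\theoremstyle{plain}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\w}{\widetilde}
\newcommand{\la}{\lambda}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\bl}{\operatorname{bl}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Cent}{\operatorname{C}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
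\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\renewcommand{\labelenumi}{(\alph{enumi})}
\numberwithin{equation}{section}

\title[Clifford theory in induced blocks]{A short proof of the Koshitani--Sp\"ath theorems on Clifford theory in induced blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N$ be a normal subgroup of a finite group $G$, let $H\leq G$, and let $b$ be the block of $N$ induced from a block $b'$ of $N\cap H$ whose defect group $D$ satisfies $\Cent_G(D)\leq H$. Koshitani and Sp\"ath proved that, if $G$ equals Dade's group $G[b]$, then the irreducible Brauer characters of $G$ over any $\phi\in\IBr(b)$ correspond to those of $H$ over any $\phi'\in\IBr(b')$, compatibly with block induction. We prove this by writing down two projective representations and comparing them with the Brauer homomorphism. The same formula gives their extension theorem for ordinary and Brauer characters. We also give a direct proof of their version of the Harris--Kn\"orr theorem.
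\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

The characters of a finite group that lie over an invariant character of a normal subgroup are governed by a factor set, which is usually hard to compute. Reduction theorems for the local-global conjectures require one to compare a global factor set with a local one, and to keep track of blocks while doing so, see \cite{NS}. Koshitani and Sp\"ath showed in \cite{KS} that one condition on the block of the normal subgroup makes such a comparison possible. The purpose of this note is to give a short and direct proof of their results.

We fix a prime $p$, to which all blocks and Brauer characters refer. The following setting is in force throughout.
\begin{quote}
$G$ is a finite group, $N\lhd G$, $H\leq G$ and $M:=N\cap H$. The block $b'$ of $M$ has a defect group $D$ with $\Cent_G(D)\leq H$, and $b:=(b')^N$.
\end{quote}
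We write $\bl(\theta)$ for the block of an irreducible character $\theta$, and $\IBr(G\mid\phi)$ for the set of irreducible Brauer characters of $G$ lying over $\phi\in\IBr(N)$. The definition of Dade's subgroup $G[b]$ is recalled in Notation~\ref{not:Gb}. The main theorem of \cite{KS} is the following, with the degree ratios made explicit.

\begin{thmA}[Koshitani--Sp\"ath]\label{thmA}
Suppose that $G=G[b]$, and let $\phi\in\IBr(b)$ and $\phi'\in\IBr(b')$ be arbitrary. Then some bijection $\Lambda:\IBr(G\mid\phi)\to\IBr(H\mid\phi')$ satisfies
\[
\bl(\Lambda(\rho))^G=\bl(\rho)\quad\text{and}\quad
\frac{\Lambda(\rho)(1)}{\phi'(1)}=\frac{\rho(1)}{\phi(1)}
\qquad\text{for all }\rho\in\IBr(G\mid\phi).
\]
In particular, $\rho$ extends $\phi$ exactly when $\Lambda(\rho)$ extends $\phi'$.
\end{thmA}

The idea of our proof is this. The hypothesis $G=G[b]$ supplies, for every coset $\sigma$ of $N$, a sum $v_\sigma$ of elements of $\sigma^{-1}$ that commutes with $N$ and is invertible on $b$. Let $v'_\sigma$ be the part of this sum that lies in $H$. If $\cX$ and $\cX'$ afford $\phi$ and $\phi'$, then
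\[
g\longmapsto\cX(gv_{gN})\qquad\text{and}\qquad h\longmapsto\cX'(hv'_{hN})
\]
are projective representations of $G$ and $H$. Because the Brauer homomorphism is multiplicative, they have the same factor set and take the same scalar values on corresponding class sums. Theorem~\ref{thmA} then follows from Clifford's theorem.

The closest earlier work is that of Dade \cite{Dad}, who introduced the $G/N$-graded centralizer of $N$ in the group algebra. In Section~12 of that paper he used the Brauer homomorphism at a defect group of $b$ to compare the Clifford extension of $b$ with a local one, and Cocone\c t \cite{Coc} gave another treatment of this. In Theorem~\ref{thmA} the group $D$ need not be a defect group of $b$. We use Dade's idea, but none of these results. That the elements of $G[b]$ act on the block algebra by inner automorphisms is also known, see \cite{Dad,Kue}, and the description of $G[b]$ by class sums is due to Murai \cite[Corollary 3.3]{Mur}. Testing block induction on the scalars of a pair of projective representations is the method of block isomorphic character triples, see \cite{NS} and \cite[Section 3]{MRR}. Marcus and Minu\c t\u a \cite{MM} derive such relations from graded equivalences that are compatible with the Brauer map.

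The second result of \cite{KS} is a variant of the theorem of Harris and Kn\"orr \cite{HK}. It makes no assumption on $G[b]$. Here $\Bl(G\mid b)$ denotes the set of blocks of $G$ that cover $b$.

\begin{thmA}[Koshitani--Sp\"ath]\label{thmB}
Every $B'\in\Bl(H\mid b')$ induces to $G$, and the blocks $(B')^G$ so obtained are exactly the members of $\Bl(G\mid b)$.
\end{thmA}

The third result concerns extensions. Let $\w\theta$ and $\w\theta'$ be ordinary or Brauer characters of $G$ and $H$ that restrict irreducibly to $N$ and $M$. We call them \emph{compatible} if
\[
\bl(\w\theta'_{J\cap H})^J=\bl(\w\theta_J)\qquad\text{whenever }N\leq J\leq G .
\]

\begin{thmA}[Koshitani--Sp\"ath]\label{thmC}
Suppose that $G=G[b]$.
\begin{enumerate}
\item Every extension to $H$ of a character in $\Irr(b')$ is compatible with an extension to $G$ of some height zero character in $\Irr(b)$. Every extension to $G$ of a character in $\Irr(b)$ is compatible with an extension to $H$ of some height zero character in $\Irr(b')$.
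\item Let $J_0/N\in\Syl_p(G/N)$. Suppose that $\chi\in\Irr(b)$ extends to $J_0$ and that $\chi'\in\Irr(b')$ extends to $J_0\cap H$. Then every extension of $\chi'$ to $H$ is compatible with an extension of $\chi$ to $G$, and vice versa.
\item Let $\phi\in\IBr(b)$ and $\phi'\in\IBr(b')$. Then every extension of $\phi'$ to $H$ is compatible with an extension of $\phi$ to $G$, and vice versa.
\end{enumerate}
\end{thmA}

The only earlier proof of these theorems in full generality that we know of is the one in \cite{KS}. It treats quotients of order prime to $p$ by means of vertices of bimodules and naturally Morita equivalent blocks. It then glues the resulting extensions by Brauer's characterization of characters to obtain Theorem~\ref{thmC}, and passes to a central extension of $G$ to obtain Theorem~\ref{thmA}. Theorem~\ref{thmB} is deduced from Theorem~\ref{thmA}, and several theorems of Dade on $G[b]$ are used along the way. None of these steps occurs below. We use only the definition of $G[b]$ and textbook facts, which are stated where they are needed.

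Section~\ref{sec2} fixes the notation and proves an identity between the central characters of $b$ and $b'$. Section~\ref{sec3} constructs the projective representations and proves Theorem~\ref{thmC}, and Section~\ref{sec4} proves Theorems~\ref{thmA} and~\ref{thmB}. No one of the three theorems is used in the proof of another. For Theorem~\ref{thmA} the reader needs only Lemma~\ref{lem:key} and Proposition~\ref{prop:P}.

\section{Notation and a lemma on central characters}\label{sec2}

We first collect the standard facts that we use, for which our reference is \cite{Nav}.

\begin{notation}[Blocks]\label{not:blocks}
Let $\cO$ be a complete discrete valuation ring with algebraically closed residue field $k$ of characteristic $p$. We assume that its field of fractions $\cK$ has characteristic zero and contains the $|G|$-th roots of unity. The symbol $^*$ denotes the residue map $\cO\to k$, and also the identity of $k$. A map defined on elements of $kG$ is applied to elements of $\ZZ G$ after reduction modulo $p$.

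A block $B$ of a finite group $X$ has an idempotent $e_B\in\Z(kX)$ and a central character $\la_B:\Z(kX)\to k$. The algebra $\Z(kX)e_B$ is local. Thus, for $z\in\Z(kX)$, the element $ze_B$ is nilpotent if $\la_B(z)=0$ and is a unit of $\Z(kX)e_B$ otherwise.

Let $c$ be a block of $Y\leq X$. Delete from $z\in\Z(kX)$ the terms outside $Y$ and apply $\la_c$. By definition, $c^X$ exists if the resulting function of $z$ is multiplicative, and $c^X=B$ if this function is $\la_B$. If $Y\lhd X$, then $B$ covers $c$ if and only if $e_Be_c\neq0$. In that case $\la_B$ and $\la_c$ agree on $\Z(kX)\cap kY$, see \cite[Theorem (9.5)]{Nav}.
\end{notation}

\begin{notation}[Projective representations]\label{not:proj}
Put $\Gamma:=G/N$ and $m:=|\Gamma|$. Let $\theta\in\Irr(N)\cup\IBr(N)$ be afforded by $\cX:N\to\GL_d(F)$, where $F$ is $\cK$ or $k$ accordingly. A \emph{projective representation extending} $\cX$, with factor set $\alpha:\Gamma\times\Gamma\to F^\times$, is a map $\cP:G\to\GL_d(F)$ such that
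\[
\cP_N=\cX\qquad\text{and}\qquad\cP(g)\cP(h)=\alpha(gN,hN)\cP(gh)\quad\text{for }g,h\in G.
\]
Its existence implies that $\theta$ is $G$-invariant. We extend $\cX$ and $\cP$ linearly to the group rings, and we view functions on $\Gamma$ as functions on $G$.

For $\mu:\Gamma\to F^\times$ put $\partial\mu(\sigma,\tau):=\mu(\sigma)\mu(\tau)\mu(\sigma\tau)^{-1}$. By Schur's lemma, the representations of $G$ that extend $\cX$ are the maps $\mu\cP$ with $\alpha\,\partial\mu=1$. For $F=k$, Clifford's theorem says that $\cQ\mapsto\cQ\otimes\cP$ induces a bijection from the similarity classes of irreducible projective $k$-representations of $\Gamma$ with factor set $\alpha^{-1}$ onto $\IBr(G\mid\theta)$, see \cite[Theorems (8.16) and (8.18)]{Nav}.
\end{notation}

\begin{notation}[Components and the Brauer homomorphism]\label{not:Br}
Let $R$ be $\ZZ$ or $k$. For $x=\sum_{g\in G}a_gg\in RG$ and $\sigma\in\Gamma$ put
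\[
x_\sigma:=\sum_{g\in\sigma}a_gg\qquad\text{and}\qquad x':=\sum_{g\in H}a_gg .
\]
These two operations commute. We say that $x$ has \emph{degree} $\sigma$ if $x=x_\sigma$. Let $(RG)^N$ be the ring of elements of $RG$ that commute with $N$. Its elements of degree $1$ form $\Z(RN)$. If $x\in(RG)^N$, then $x_\sigma\in(RG)^N$ and $x'\in(RH)^M$.

The Brauer homomorphism $\Br:(kG)^D\to k\Cent_G(D)$ deletes the terms outside $\Cent_G(D)$. It is an algebra homomorphism, and $\Br(e_{b'})\neq0$ because $D$ is a defect group of $b'$, see \cite[Chapter 4]{Nav}. For $x\in(kG)^D$ we have $\Br(x_\sigma)=\Br(x)_\sigma$. Since $\Cent_G(D)\leq H$, we also have $\Br(x')=\Br(x)$.
\end{notation}

The map $x\mapsto x'$ is not multiplicative in general, but $\la_{b'}$ does not detect the failure.

\begin{lem}\label{lem:key}
\leavevmode
\begin{enumerate}
\item If $z\in\Z(kM)$ and $\Br(z)=0$, then $\la_{b'}(z)=0$.
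\item If $x_1,\dots,x_r\in(kG)^N$ have degrees $\sigma_1,\dots,\sigma_r$ with $\sigma_1\cdots\sigma_r=1$, then
\[
\la_b(x_1\cdots x_r)=\la_{b'}(x_1'\cdots x_r').
\]
\end{enumerate}
\end{lem}

\begin{proof}
If $\la_{b'}(z)\neq0$, then $e_{b'}\in z\Z(kM)$, so $\Br(e_{b'})\neq0$ forces $\Br(z)\neq0$. This is (a). In (b), the elements $(x_1\cdots x_r)'$ and $x_1'\cdots x_r'$ lie in $\Z(kM)$, and $\Br$ maps both to $\Br(x_1)\cdots\Br(x_r)$. By (a), $\la_{b'}$ takes the same value on them. Its value on the first is $\la_b(x_1\cdots x_r)$, since $b=(b')^N$.
\end{proof}

\section{Extending representations when $G=G[b]$}\label{sec3}

We now construct the two projective representations. For Dade's group we use the definition in \cite[Notation 3.1]{KS}.

\begin{notation}\label{not:Gb}
An element $g$ of the stabilizer of $b$ in $G$ belongs to $G[b]$ if $\la_c(v)\neq0$ for a block $c$ of $\langle N,g\rangle$ covering $b$ and the sum $v$ of some conjugacy class of $\langle N,g\rangle$ that meets $gN$. Since $\langle N,g\rangle/N$ is abelian, $v$ is an element of $(\ZZ G)^N$ of degree $gN$. Hence $v^m$ has degree $1$, and $\la_b(v^m)=\la_c(v)^m\neq0$.

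Assume for the rest of this section that $G=G[b]$. Then for each $\sigma\in\Gamma$ we can fix $v_\sigma\in(\ZZ G)^N$ of degree $\sigma^{-1}$ with $\la_b(v_\sigma^m)\neq0$, and we take $v_1=1$. By Lemma~\ref{lem:key}(b),
\begin{equation}\label{eq:unit}
\la_{b'}\big((v'_\sigma)^m\big)=\la_b(v_\sigma^m)\neq0 .
\end{equation}
In particular $v'_\sigma\neq0$, so $H$ meets every coset of $N$. We identify $H/M$ with $\Gamma$.
\end{notation}

For $\theta\in\Irr(b)\cup\IBr(b)$ and $z\in\Z(\ZZ N)$, let $\omega_\theta(z)$ be the scalar by which $z$ acts in a representation affording $\theta$. It lies in $\cO$ or in $k$, and $\omega_\theta(z)^*=\la_b(z)$. We use the same notation for characters of $b'$.

\begin{prop}\label{prop:P}
Let $\theta\in\Irr(b)\cup\IBr(b)$ and $\theta'\in\Irr(b')\cup\IBr(b')$ be afforded by $\cX$ and $\cX'$. For $g\in G$ and $h\in H$ put
\[
\cP(g):=\cX(gv_{gN})\qquad\text{and}\qquad\cP'(h):=\cX'(hv'_{hN}).
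\]
\begin{enumerate}
\item $\cP$ and $\cP'$ are projective representations extending $\cX$ and $\cX'$. Their factor sets $\alpha$ and $\alpha'$ take values in $\cO^\times$ or $k^\times$, and $\alpha^*=(\alpha')^*$.
\item Let $z\in(\ZZ G)^N$ and $\sigma\in\Gamma$. Then $\cP(z_\sigma)=a_\sigma I$ and $\cP'(z'_\sigma)=a'_\sigma I$, where the scalars $a_\sigma$ and $a'_\sigma$ lie in $\cO$ or $k$ and satisfy $a_\sigma^*=(a'_\sigma)^*$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $\sigma,\tau\in\Gamma$, $g\in\sigma$ and $h\in\tau$. The element $hv_\tau$ lies in $\ZZ N$, so it commutes with $v_\sigma$, and
\[
(gv_\sigma)(hv_\tau)=gh\,v_\tau v_\sigma .
\]
In the same way $(gv_\sigma)^m=g^mv_\sigma^m$. Thus $\cP(g)^m=\omega_\theta(v_\sigma^m)\cX(g^m)$, and $\cP(g)$ is invertible by \eqref{eq:unit}. Since $v_{\sigma\tau}^m\in\ZZ N$ commutes with $v_\tau v_\sigma$, we also have
\[
(gv_\sigma)\,(hv_\tau)\,(v_{\sigma\tau}^m)=(ghv_{\sigma\tau})\,(v_{\sigma\tau}^{m-1}v_\tau v_\sigma).
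\]
All five factors lie in $\ZZ N$, and the last one on each side is central there. Applying $\cX$ shows that $\cP$ is a projective representation with factor set
\[
\alpha(\sigma,\tau)=\frac{\omega_\theta(v_{\sigma\tau}^{m-1}v_\tau v_\sigma)}{\omega_\theta(v_{\sigma\tau}^m)} .
\]
It extends $\cX$ because $v_1=1$. By \eqref{eq:unit} the same computation applies to $\cP'$, and both denominators are units. Lemma~\ref{lem:key}(b) now gives
\[
\alpha(\sigma,\tau)^*
=\frac{\la_b(v_{\sigma\tau}^{m-1}v_\tau v_\sigma)}{\la_b(v_{\sigma\tau}^m)}
=\frac{\la_{b'}\big((v'_{\sigma\tau})^{m-1}v'_\tau v'_\sigma\big)}{\la_{b'}\big((v'_{\sigma\tau})^m\big)}
=\alpha'(\sigma,\tau)^* .
\]
This value does not depend on $\theta$. It is nonzero, because for a Brauer character $\theta$ it is $\alpha(\sigma,\tau)$ itself.

(b) By linearity $\cP(z_\sigma)=\cX(z_\sigma v_\sigma)$, and $z_\sigma v_\sigma\in\Z(\ZZ N)$. So $a_\sigma=\omega_\theta(z_\sigma v_\sigma)$, and likewise $a'_\sigma=\omega_{\theta'}(z'_\sigma v'_\sigma)$. These have the same residue by Lemma~\ref{lem:key}(b).
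\end{proof}

For Brauer characters the congruences in Proposition~\ref{prop:P} are equalities. For ordinary characters the two factor sets may differ, and the Sylow hypothesis in Theorem~\ref{thmC}(b) serves to remove the difference.

\begin{proof}[\bf Proof of Theorem \ref{thmC}(b) and (c)]
Apply Proposition~\ref{prop:P} to $\chi,\chi'$ in case (b) and to $\phi,\phi'$ in case (c). We first find a function $\nu$ on $\Gamma$ with
\begin{equation}\label{eq:nu}
\alpha=\alpha'\,\partial\nu\qquad\text{and}\qquad\nu^*=1 .
\end{equation}
In case (c) take $\nu=1$. In case (b) the cocycle $\beta:=\alpha/\alpha'$ has values in $U:=1+\rad(\cO)$. Put $S:=J_0/N$. As $\chi$ and $\chi'$ extend to $J_0$ and $J_0\cap H$, the restriction of $\beta$ to $S$ is $\partial\nu_0$ for some $\nu_0:S\to\cK^\times$. Modulo $U$, the map $\nu_0$ is a homomorphism from $S$ to $\cK^\times/U\cong\ZZ\times k^\times$, a group without $p$-torsion. So $\nu_0$ has values in $U$, and the class of $\beta$ in $H^2(\Gamma,U)$ restricts trivially to $S$. Restriction followed by corestriction is the $|\Gamma:S|$-th power map \cite[III.9.5]{Bro}. By Hensel's lemma this power map is an automorphism of $U$, and hence of $H^2(\Gamma,U)$. Thus the class of $\beta$ is trivial, which gives \eqref{eq:nu}.

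By \eqref{eq:nu}, the given extension is afforded by $\mu\cP$ or by $\mu\nu\cP'$, where $\alpha\,\partial\mu=1$. Both maps are then representations, and they extend $\cX$ and $\cX'$. In case (b) the values of $\mu$ lie in $\cO^\times$, since their valuations define a homomorphism $\Gamma\to\ZZ$. Let $N\leq J\leq G$ and let $z$ be a class sum of $J$. By Proposition~\ref{prop:P}(b),
\[
(\mu\cP)(z)=\sum_{\sigma\in\Gamma}\mu(\sigma)a_\sigma I
\qquad\text{and}\qquad
(\mu\nu\cP')(z')=\sum_{\sigma\in\Gamma}\mu(\sigma)\nu(\sigma)a'_\sigma I ,
\]
and the two scalars have the same residue. By the definition of block induction, the two extensions are compatible.
\end{proof}

Part (a) is reduced to part (b) by a degree argument, as it is in \cite{KS}.

\begin{proof}[\bf Proof of Theorem \ref{thmC}(a)]
Let $J_0/N\in\Syl_p(G/N)$. By (b) it is enough to find height zero characters in $b$ and $b'$ that extend to $J_0$ and $J_0\cap H$, respectively. Proposition~\ref{prop:P}(a) shows that $b$ is $G$-invariant and $b'$ is $H$-invariant. We use nothing else about these blocks, so we treat only $b$.

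Since $J_0/N$ is a $p$-group, a unique block $c$ of $J_0$ covers $b$. Since $b$ is invariant, Fong's theorem shows that a defect group $E$ of $c$ satisfies $J_0=NE$ and that $E\cap N$ is a defect group of $b$, see \cite[Corollary (9.6) and Theorem (9.17)]{Nav}. Let $\psi\in\Irr(c)$ have height zero, and let $\chi\in\Irr(b)$ lie under $\psi$. Then
\[
\psi(1)_p=|J_0:E|_p=|N:E\cap N|_p\leq\chi(1)_p .
\]
But $\psi(1)/\chi(1)$ divides $|J_0:N|$ by \cite[Corollary (11.29)]{Isa}, so it is a power of $p$. Hence $\psi_N=\chi$, and $\chi$ has height zero.
\end{proof}

\section{Correspondences of characters and of blocks}\label{sec4}

The bijection $\Lambda$ is obtained by tensoring $\cP$ and $\cP'$ with the same projective representation of $\Gamma$.

\begin{proof}[\bf Proof of Theorem \ref{thmA}]
Apply Proposition~\ref{prop:P} to $\phi$ and $\phi'$, so that $\alpha=\alpha'$. Let $\cQ$ run through the irreducible projective $k$-representations of $\Gamma$ with factor set $\alpha^{-1}$, up to similarity. By Clifford's theorem, the Brauer character $\rho$ of $\cQ\otimes\cP$ runs once through $\IBr(G\mid\phi)$, and the Brauer character $\rho'$ of $\cQ\otimes\cP'$ runs once through $\IBr(H\mid\phi')$. So $\Lambda(\rho):=\rho'$ is a bijection. Both $\rho(1)/\phi(1)$ and $\rho'(1)/\phi'(1)$ equal the degree of $\cQ$.

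Let $z$ be a class sum of $G$. In Proposition~\ref{prop:P}(b) we have $a_\sigma=a'_\sigma$, so
\[
(\cQ\otimes\cP)(z)=\Big(\sum_{\sigma\in\Gamma}a_\sigma\cQ(\sigma)\Big)\otimes I_{\phi(1)},
\qquad
(\cQ\otimes\cP')(z')=\Big(\sum_{\sigma\in\Gamma}a_\sigma\cQ(\sigma)\Big)\otimes I_{\phi'(1)} .
\]
The left-hand sides are the scalar matrices given by $\la_{\bl(\rho)}(z)$ and $\la_{\bl(\rho')}(z')$. These scalars are therefore equal, which means that $\bl(\rho')^G=\bl(\rho)$.
\end{proof}

We now drop the assumption $G=G[b]$. The next lemma takes its place. Its proof is the familiar pigeonhole argument for nilpotence in rings graded by a finite group. Components are taken with respect to the cosets of $Y$.

\begin{lem}\label{lem:word}
Let $Y\lhd X$ be finite groups, $c$ a block of $Y$ and $B\in\Bl(X\mid c)$. If $z\in\Z(kX)$ and $\la_B(z)\neq0$, then there are $r\geq1$ and $\sigma_1,\dots,\sigma_r\in X/Y$ with $\sigma_1\cdots\sigma_r=1$ and $\la_c(z_{\sigma_1}\cdots z_{\sigma_r})\neq0$.
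\end{lem}

\begin{proof}
Suppose not. Choose $t\geq1$ with $(\ker\la_c)^te_c=0$ and put $\ell:=t|X/Y|$. Then $z^\ell$ is a sum of words $z_{\tau_1}\cdots z_{\tau_\ell}$. Among the $\ell+1$ products $\tau_1\cdots\tau_i$ with $0\leq i\leq\ell$, some $t+1$ coincide. So each word contains $t$ consecutive nonempty subwords of degree $1$, and these lie in $\ker\la_c$ by assumption. As $e_c$ commutes with every $z_\tau$, we get $z^\ell e_c=0$. Since $ze_B$ is a unit of $\Z(kX)e_B$, this gives $e_Be_c=0$, although $B$ covers $c$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmB}]
Let $B'\in\Bl(H\mid b')$. For $y,z\in\Z(kG)$, the element $x:=(yz)'-y'z'$ of $\Z(kH)$ lies in the kernel of $\Br$, and so do its components. By Lemma~\ref{lem:key}(a), $\la_{b'}$ vanishes on every nonempty product of these components that has degree $1$. Lemma~\ref{lem:word}, applied to $M\lhd H$, gives $\la_{B'}(x)=0$. Thus $(B')^G$ is defined. If $e$ is the sum of the distinct $G$-conjugates of $e_b$, then $e'\in\Z(kH)\cap kM$ and
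\[
\la_{(B')^G}(e)=\la_{B'}(e')=\la_{b'}(e')=\la_b(e)=1 .
\]
So $(B')^G$ covers $b$.

Conversely, let $B\in\Bl(G\mid b)$, and put $z:=e_B$ and $f:=e_{b'}$. By Lemmas~\ref{lem:word} and~\ref{lem:key}(b), $\la_{b'}$ is nonzero on some product $fz'_{\sigma_1}\cdots z'_{\sigma_r}\in\Z(kM)$ with $r\geq1$. Hence $\Br(fz'_{\sigma_1})\neq0$ by Lemma~\ref{lem:key}(a). This element is a component of the idempotent $\Br(fz)=\Br(fz')$, which is therefore nonzero. So $fz'$ is not nilpotent, and there is a block $B'$ of $H$ such that $fz'e_{B'}$ is not nilpotent. The three factors commute, so $fe_{B'}\neq0$ and $\la_{B'}(z')\neq0$. The first condition says that $B'$ covers $b'$, and the second then says that $(B')^G=B$.
\end{proof}

We close with an example in which the ordinary factor sets of Proposition~\ref{prop:P} are congruent but not cohomologous.

\begin{example}
Let $G=H$ be nonabelian of order $p^3$, let $N=M=D=\Z(G)$, and let $b=b'$ be the only block of $N$. Each $g\in G$ is a class sum of the abelian $p$-group $\langle N,g\rangle$, so $G=G[b]$. The trivial character of $N$ extends to $G$, and a faithful linear character of $N$ does not. So the Sylow hypothesis cannot be omitted from Theorem~\ref{thmC}(b), and Theorem~\ref{thmA} fails for ordinary characters.
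\end{example}

\end{document}
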